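\documentclass[preprint,aps]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\vin}{^{\rm in}}
\newcommand{\vout}{^{\rm out}}
\newcommand{\Res}{\mathop{\rm Res}}

\begin{document}

\title{The Onset of Chaos and Its Exceptions in Spinning Particle Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We study when a small spin makes the one-dimensional spinning particle
model $H=p^2/2+V(x)-\vec W(x)\cdot\vec S$ chaotic. For the Duffing
potential with $\vec W=\vec a+\vec b\,x$, a third analytic integral
exists if and only if $\vec a\times\vec b=0$, or $\vec a\cdot\vec b=0$
and $|\vec b|^2=8$. The other linear models have horseshoes for every
sufficiently small spin, even when the Melnikov function vanishes
identically, except possibly on a thin set where we prove only
nonintegrability. For any analytic $V$ with a homoclinic loop, and any
analytic $\vec W$ that is nonzero at the saddle and not of fixed
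direction, horseshoes occur for all coupling strengths outside a
discrete set.

\end{abstract}

\maketitle

The chaotic orbits found by Suzuki and Maeda \cite{suzuki} for a
spinning body near a Schwarzschild black hole raised the question of
how spin destroys integrability. Cho and Kao \cite{chokao} studied it
in the one-dimensional pseudoclassical model of
Refs.~\cite{berezin,casalbuoni}, with the spin taken as an ordinary
vector and the particle in a Duffing double well. From a Melnikov
integral they argued that chaos sets in for general spin potentials
that do not vanish at the unstable fixed point. Related work includes
the study of chaotic atomic motion in magneto-optical double wells
\cite{ghose}, and the proof that a spin coupled to a harmonic
oscillator has no additional meromorphic integral \cite{maciejewski}.

There is also a general theory of homoclinic loops in two degrees of
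freedom. It gives horseshoes when a Melnikov function has simple zeros
\cite{melnikov,holmes}, or when a linear scattering problem along a
loop to a saddle-center has nonzero reflection
\cite{lerman,mielke,ragazzo,yagasaki}. When the reflection vanishes, it
is still enough that the separatrices do not coincide
\cite{burns,depaulo}. Whether they coincide must then be decided for
the model at hand.

In this letter we show that the general conclusion of
Ref.~\cite{chokao} has exceptions, and we replace it by two theorems.
The first treats all linear spin potentials in the Duffing well. It
finds every integrable case, and it proves chaos in infinitely many
families whose Melnikov function is identically zero. The second
treats arbitrary analytic potentials with a homoclinic loop, with no
genericity assumption on their shape.

Our method is to expand the stable and unstable manifolds to all orders
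in the spin. If they agree to all orders on both Duffing loops, the
expansion is single-valued around the complex poles of the separatrix.
A logarithmic term at a pole then gives a contradiction. The link
between branching in complex time and the splitting of separatrices is
due to Ziglin \cite{ziglin}, and Goriely and Tabor \cite{goriely}
related logarithmic terms to the first-order Melnikov integral. Here
the order that is needed depends on the coupling.

We begin with the model. Its hamiltonian and equations of motion are
\begin{gather}
H=\frac{p^2}{2}+V(x)-\vec W(x)\cdot\vec S,\label{ham}\\
\dot x=p,\qquad \dot p=-V'(x)+\vec W'(x)\cdot\vec S,\qquad
\dot{\vec S}=-\vec W(x)\times\vec S.\label{eom}
\end{gather}
Write $\vec S=\epsilon\vec n$ with $|\vec n|=1$. For each $\epsilon>0$
the flow is hamiltonian on $\mathbb R^2\times S^2$, and the spin part of
the symplectic form is $\epsilon$ times the area form. We assume that
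$V$ and $\vec W$ are real analytic and that
\begin{equation}
\begin{gathered}
V(0)=V'(0)=0,\qquad V''(0)=-\lambda^2<0,\qquad
\vec a\equiv\vec W(0)\neq0,\\
V<0\ \text{ on }(0,x_1),\qquad V(x_1)=0<V'(x_1).
\end{gathered}\label{hyp}
\end{equation}
Let $(x_s(t),p_s(t))$ be the homoclinic loop with $x_s(0)=x_1$, so that
$x_s$ is even, and put $\hat a=\vec a/|\vec a|$. A loop in $x<0$ is
treated in the same way.

We call the model \emph{chaotic at small spin} if there are
$\epsilon_0>0$ and an open interval $I$ with the following property.
For all $0<\epsilon<\epsilon_0$ and $\kappa\in I$, the surface
$H=\epsilon\kappa$ contains a transverse homoclinic orbit to a
hyperbolic periodic orbit. There is then a horseshoe, and the
topological entropy is positive. By a \emph{third integral} we mean a
real analytic first integral of Eq.~(\ref{eom}) that is functionally
independent of $H$ and $\vec S\cdot\vec S$. A model that is chaotic at
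small spin has none, because a transverse homoclinic orbit forces an
analytic integral to be constant on the connected energy surface
containing it \cite{moser}.

At $\epsilon=0$ the spin moves by rotations. The sphere $x=p=0$ is
therefore normally hyperbolic to every order. By Fenichel's theorem
\cite{fenichel}, for every $r$ it persists for small $|\epsilon|$ as an
invariant sphere $\Lambda_\epsilon$, with stable and unstable manifolds
that are $C^r$ jointly with $\epsilon$. Near $x=0$ either manifold is a
graph $p=P$. Its Taylor series in $\epsilon$ is $\sum_kP_k$, with
$P_0=\pm\lambda x+\cdots$, and invariance gives
\begin{equation}
\partial_x(P_0P_k)-(\vec W\times\vec S)\cdot\nabla_SP_k
=\delta_{k1}\vec W'\cdot\vec S-\sum_{0<j<k}P_j\,\partial_xP_{k-j}.
\label{rec}
\end{equation}
On homogeneous polynomials of degree $k$ in $\vec S$ this is a linear
system with a regular singular point at $x=0$. The operators
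$\pm(j+1)\lambda-(\vec a\times\vec S)\cdot\nabla_S$, $j\geq0$, are
invertible, since the second term has imaginary eigenvalues. Hence there
is a solution analytic at $x=0$. It is the only $C^1$ solution. Indeed,
if $f$ is the difference of two solutions, then $P_0f$ is constant along
unperturbed orbits and vanishes at the saddle.

Thus $P_k$ is a homogeneous polynomial of degree $k$ in $\vec S$ with
analytic coefficients. Equation~(\ref{rec}) continues it along the real
or complex separatrix. Near a turning point we use instead a graph
$x=X(p,\vec S)$, whose coefficients obey linear equations that are
regular there because $V'\neq0$.

Let $K\vin$ and $K\vout$ be the restrictions of $H$ to the unstable and
the stable manifold. They are constant along orbits. Their Taylor series
$\sum_{k\ge1}K_k$ determine those of the manifolds, and they begin with
\begin{equation}
K_1\vin=-|\vec a|\,\vec m\vin(t)\cdot\vec S,\qquad
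K_1\vout=-|\vec a|\,\vec m\vout(t)\cdot\vec S .
\end{equation}
Here $\vec m\vin$ and $\vec m\vout$ are the solutions of
\begin{equation}
\dot{\vec m}=-\vec W(x_s(t))\times\vec m\label{lin}
\end{equation}
that tend to $\hat a$ as $t\to-\infty$ and as $t\to+\infty$,
respectively. For any solution $\vec S(t)$ of Eq.~(\ref{lin}) we have
$d(\vec W\cdot\vec S)/dt=p_s\vec W'\cdot\vec S$. The Melnikov function is
therefore
\begin{equation}
\int_{-\infty}^{\infty}dt\,p_s(t)\,\vec W'(x_s(t))\cdot\vec S(t)
=|\vec a|\,(\vec m\vout-\vec m\vin)\cdot\vec S=K_1\vin-K_1\vout .
\label{mel}
\end{equation}
The integral in Ref.~\cite{chokao} shifts the argument of $p_s$ alone.
Since the spin is driven by the same orbit, all factors must be shifted
together, which leaves Eq.~(\ref{mel}) unchanged. The free parameter is
the phase of the spin precession. The size of the splitting is governed
by
\begin{equation}
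\rho=\tfrac12\,(1-\vec m\vin\cdot\vec m\vout),
\end{equation}
the transition probability of a two-level system in the pulse
$\vec W(x_s(t))$. We shall use the following form of the standard
criterion.

\medskip\noindent
\emph{Criterion. The model is chaotic at small spin if, on some loop,
either (i) $0<\rho<1$, or (ii) $\rho=0$ and $K_k\vin\neq K_k\vout$ at
the turning point for some $k$.}
\medskip

To prove it, take $|\kappa|<|\vec a|$. On $\Lambda_\epsilon$ we have
$H/\epsilon=-\vec a\cdot\vec n+O(\epsilon)$, so the level
$H=\epsilon\kappa$ there is a hyperbolic periodic orbit. The section
$\{p=0,\,H=\epsilon\kappa\}$ near $x_1$ is a sphere with coordinate
$\vec n$. The unstable and stable manifolds of the periodic orbit meet
it in the analytic curves $K\vin=\epsilon\kappa$ and
$K\vout=\epsilon\kappa$. These are $C^1$-close to the circles
$|\vec a|\,\vec m^{\rm in,out}(0)\cdot\vec n=-\kappa$. In case (i) the
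circles cross transversely for $\kappa$ near zero, which proves the
claim.

In case (ii) the two circles coincide. Take the least $k$ with
$K_k\vin\ne K_k\vout$, and choose $\kappa$ so that the difference does
not vanish identically on the circle. The two curves are then distinct
for small $\epsilon$. Apply Stokes' theorem to the part of the unstable
manifold that has $H\le\epsilon\kappa$ and lies between
$\Lambda_\epsilon$ and the turning point. Its lateral boundary is an
invariant surface of constant energy, on which the symplectic form
vanishes. Hence $\epsilon$ times the area of the disc
$K\vin\le\epsilon\kappa$ is the symplectic area of
$\Lambda_\epsilon\cap\{H\le\epsilon\kappa\}$. The same is true for
$K\vout$. The curves thus enclose equal areas and, being analytic, cross
at an isolated point. A topological crossing of the stable and unstable
curves of a hyperbolic periodic point implies positive entropy
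\cite{burns}. For a smooth surface map, positive entropy implies a
transverse homoclinic orbit \cite{katok}. Applied to the return map,
these two results complete the proof.

We now take the Duffing potential with the simplest spin potentials,
\begin{equation}
V=-x^2+x^4,\qquad \vec W=\vec a+\vec b\,x.\label{duff}
\end{equation}
There are two loops, $x_s=\pm\,{\rm sech}(\sqrt2\,t)$.

\medskip\noindent
\emph{Theorem 1. The model (\ref{duff}) has a third integral if and only
if}
\begin{equation}
\vec a\times\vec b=0,\qquad\text{or}\qquad
\vec a\cdot\vec b=0\ \text{ and }\ |\vec b|^2=8.\label{intcases}
\end{equation}
\emph{In all other cases it is chaotic at small spin, except possibly
when $\rho=0$ on one loop and $\rho=1$ on the other. This last situation
can occur only if $\vec a\cdot\vec b\ne0$ and $2|\vec b|^2$ is the
square of an odd integer.}
\medskip

If $\vec a\times\vec b=0$, the component of $\vec S$ along the fixed
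direction of $\vec W$ is conserved. Otherwise we rotate the spin axes so
that
\begin{equation}
\vec W=(\omega,0,w),\qquad w=gx+h,\qquad \omega,g>0 .
\end{equation}
The spin equations are then $\dot S_1=wS_2$,
$\dot S_2=-wS_1+\omega S_3$ and $\dot S_3=-\omega S_2$. For $h=0$,
Eq.~(\ref{lin}) is the Rosen--Zener problem \cite{rosen}, and
\begin{equation}
\rho=\sin^2\!\left(\frac{\pi g}{2\sqrt2}\right)
{\rm sech}^2\!\left(\frac{\pi\omega}{2\sqrt2}\right).\label{rz}
\end{equation}
The example of Ref.~\cite{chokao} has $g=\omega=1$ and is chaotic by
(i). However, the Melnikov function vanishes identically whenever $g$ is
a multiple of $2\sqrt2$. For $h=0$, direct differentiation of
\begin{equation}
F=\omega xS_3-pS_2+\left(\frac{\omega^2+2}{g}-\frac{gx^2}{2}\right)S_1
-\frac{g}{2\omega}S_3^2\label{F}
\end{equation}
gives $\dot F=(4-g^2/2)\,x^3S_2$. So for $g^2=8$ the model is integrable
for every size of the spin, although it satisfies the assumptions of
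Ref.~\cite{chokao}. This case is of the type known as a constrained flow
of the modified KdV hierarchy \cite{yao}, and we claim no novelty for
its integrability. Our task is to show that there are no others.

Parametrize the complex separatrix by $x=2z/(1+z^2)$, with
$\dot z=\sqrt2\,z$. The two loops are the positive and the negative
real $z$ axes. Equation~(\ref{lin}) becomes a Fuchsian system with
exponents
\begin{equation}
0,\ \pm i\nu\quad\text{at }z=0,\infty;\qquad
0,\ \pm\mu\quad\text{at }z=\pm i;\qquad
\nu=\frac{|\vec a|}{\sqrt2},\quad\mu=\frac{g}{\sqrt2}.
\end{equation}
The solution $\vec m\vin$ is holomorphic at $0$, and $\vec m\vout$ is
holomorphic at $\infty$. By (i) we may suppose that $\vec m\vin$
continues to $\eta_R\vec m\vout$ along the right loop and to
$\eta_L\vec m\vout$ along the left loop, with $\eta_R,\eta_L=\pm1$.
Together the loops form a circle around $z=i$.

If $\eta_R\ne\eta_L$, the monodromy at $z=i$ has the eigenvalue $-1$, so
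$2\mu$ is an odd integer. Also $h\ne0$, because for $h=0$ reversing the
signs of $x,p,S_2,S_3$ is a symmetry that exchanges the loops. This is
the exceptional situation of the theorem, and we return to it below.

Suppose that $\eta_R=\eta_L=\eta$. Then $\vec m\equiv\vec m\vin$ is
single-valued, and hence rational. It is not constant, since
$\vec a\times\vec b\neq0$. Being real on the real axis, it has poles at
both $i$ and $-i$. Therefore $\mu=N$ is a positive integer. The
monodromy at $\pm i$ is a complex rotation that has all eigenvalues $1$
and fixes the unit vector $\vec m$, so it is the identity. Thus all
solutions are meromorphic at $\pm i$.

It follows that $\eta=1$. Indeed, the solution with exponent $i\nu$ at
$z=0$ is $z^{i\nu}\vec r(z)$ with $\vec r$ rational. Its exponent at
infinity must again be $i\nu$, so $\vec r(0)$ and $\vec r(\infty)$ are
parallel eigenvectors of $\hat a\times$. Cross products of solutions are
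solutions, and so $\vec m\times\vec r=\pm i\vec r$ with a fixed sign.
Evaluating this at $0$ and at $\infty$ gives $\vec m(\infty)=\hat a$.

Both loops therefore have $\rho=0$. By (ii) we may suppose that
$K_k\vin=K_k\vout$ for all $k$ on both loops. The formal series
$K\equiv K\vin$ is then single-valued around $z=i$. We shall show that
this forces $N=2$ and $h=0$, which is the integrable case above.

Near $z=i$ we use $u=1/(i\sqrt2\,x)$ as the independent variable, and we
put $S_\pm=S_1\pm iS_2$. Then $w=h-iN/u$. On the surface $H=E$ the full
equations of motion become
\begin{gather}
\sqrt R\,\frac{dS_\pm}{du}=\mp\left(\frac Nu+ih\right)S_\pm\pm i\omega S_3,
\qquad
\sqrt R\,\frac{dS_3}{du}=\frac{i\omega}{2}(S_+-S_-),\label{red}\\
R=\dot u^2=1+2u^2+4iNu^3S_3-4u^4(E+hS_3+\omega S_1),\label{R}
\end{gather}
with $\sqrt R=1$ at $u=0$. We abbreviate them as
$d\vec S/du=\vec f(u,\vec S,E)$. The conservation of $K$ reads
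\begin{equation}
\partial_uK+\nabla_SK\cdot\vec f(u,\vec S,K)=0.\label{cons}
\end{equation}
Each $K_k$ is single-valued and solves a linear system with a regular
singular point. By induction, its coefficients are meromorphic at $u=0$.

Equation~(\ref{lin}) is Eq.~(\ref{red}) with $R$ replaced by
$R_0=1+2u^2$. It has a basis of Laurent solutions $\vec A,\vec B,\vec C$
with leading terms $A_+=u^{-N}$, $B_3=1$ and $C_-=u^N$. Scalar products
of solutions are constant, so $\vec A\cdot\vec C=1/2$ and
$\vec B\cdot\vec C=\vec C\cdot\vec C=0$. Also
$\vec B\times\vec C=\pm i\vec C$. The coefficient of $\vec A$ in a
solution $\vec S$ is thus $y(\vec S)=2\vec S\cdot\vec C$. Since $\vec m$
has a pole,
\begin{equation}
y(\vec m)=2\,\vec m\cdot\vec C\ne0.\label{ym}
\end{equation}

Substitute $A_+=u^{-N}(1+\alpha_1u+\alpha_2u^2+\cdots)$,
$A_-=u^{2-N}(\beta_0+\cdots)$ and $A_3=u^{1-N}(d_0+d_1u+d_2u^2+\cdots)$.
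The equation for $A_3$ first gives
\begin{equation}
(N-1)d_0=-\frac{i\omega}{2},\label{d0}
\end{equation}
which excludes $N=1$. The equations for $A_\pm$ give $\alpha_1=-ih$,
$2\alpha_2=N-h^2+i\omega d_0$ and $2(N-1)\beta_0=i\omega d_0$. The next
two orders of the equation for $A_3$ are then
\begin{equation}
(N-2)d_1=-\frac{\omega h}{2},\qquad
(N-3)d_2=-\frac{i\omega}{4}
\left[N-2-h^2+\frac{(N-2)\,\omega^2}{2(N-1)^2}\right].\label{d12}
\end{equation}
For $N=2$ we obtain $h=0$, as required. For $N=3$ we obtain
$h^2=1+\omega^2/8$. It remains to exclude all $N\ge3$.

The values $N=3$ and $N=6$ are excluded at second order in the spin.
Along a solution $\vec S(u)$ of the linear system, the quadratic part of
Eq.~(\ref{cons}) is
\begin{equation}
\frac{dK_2}{du}=2|\vec a|\,u^4R_0^{-3/2}
\left(\vec W\cdot\vec S-|\vec a|\,\vec m\cdot\vec S\right)
\vec W\cdot(\vec m\times\vec S).\label{K2}
\end{equation}
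For solutions $\vec S$ and $\vec T$, define
\begin{equation}
\langle\vec S,\vec T\rangle=\Res_{u=0}\,
\frac{u^4(\vec W\cdot\vec S)(\vec W\cdot\vec T)}{R_0^{3/2}},\qquad
L(\vec T)=\Res_{u=0}\,\frac{u^4\,\vec W\cdot\vec T}{R_0^{3/2}}.
\end{equation}
The left side of Eq.~(\ref{K2}) has no residue, so
\begin{equation}
\langle\vec S,\vec m\times\vec S\rangle
=|\vec a|\,(\vec m\cdot\vec S)\,L(\vec m\times\vec S).\label{resid}
\end{equation}
The functions $\vec W\cdot\vec A$, $\vec W\cdot\vec B$ and
$\vec W\cdot\vec C$ are of orders $u^{-N}$, $u^{-1}$ and $u^N$. Hence
the only values on the basis that can be nonzero are $L(\vec A)$,
$\langle\vec A,\vec A\rangle$ and $\langle\vec A,\vec B\rangle$.

For $\vec S=\sigma\vec B+c\,\vec C$ we have
$y(\vec m\times\vec S)=\pm i\sigma y(\vec m)$. Dividing
Eq.~(\ref{resid}) by this factor leaves
\begin{equation}
\sigma\langle\vec A,\vec B\rangle=|\vec a|\,L(\vec A)\,
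(\sigma\,\vec m\cdot\vec B+c\,\vec m\cdot\vec C).
\end{equation}
By Eq.~(\ref{ym}), $L(\vec A)$ vanishes, and then so does
$\langle\vec A,\vec B\rangle$. For general $\vec S$, Eq.~(\ref{resid})
now says that
$y(\vec S)\,y(\vec m\times\vec S)\langle\vec A,\vec A\rangle=0$.
Therefore
\begin{equation}
L(\vec A)=\langle\vec A,\vec B\rangle=\langle\vec A,\vec A\rangle=0.
\label{three}
\end{equation}

These residues are evaluated from $d(\vec W\cdot\vec S)/du=iNS_3/u^2$
and Eqs.~(\ref{d0}) and (\ref{d12}). For $N=3$ we find
$\vec W\cdot\vec A=-id_0u^{-3}-\frac{3i}{2}d_1u^{-2}+\cdots$, so
\begin{equation}
\langle\vec A,\vec A\rangle=-3d_0d_1=-\frac{3i}{8}\,\omega^2h .
\end{equation}
This is nonzero because $h^2=1+\omega^2/8$. For $N=6$ we find
$L(\vec A)=-6id_1/5$, which forces $h=0$. Then
$B_3=1+\omega^2u^2/70+\cdots$, and
\begin{align}
\vec W\cdot\vec A&=-id_0u^{-6}
\left[1+\left(5+\frac{\omega^2}{10}\right)u^2+\cdots\right],\\
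\vec W\cdot\vec B&=-6i\,u^{-1}\left[1-\frac{\omega^2}{70}u^2+\cdots\right].
\end{align}
Since $R_0^{-3/2}=1-3u^2+\cdots$, this gives
$\langle\vec A,\vec B\rangle=-6d_0(2+3\omega^2/35)\neq0$. Both cases
contradict Eq.~(\ref{three}).

The remaining values of $N$ are excluded together, using all orders in
the spin. We look for a formal power series solution
$\vec S=\sum_j\vec S^{(j)}u^j$ of the nonlinear system (\ref{red}), with
$\vec S^{(0)}=(0,0,\sigma)$. The recursion determines $\vec S^{(j)}$ by
inverting ${\rm diag}(j+N,\,j-N,\,j)$ on $(S_+,S_-,S_3)$. It can fail
only for $S_-$ at $j=N$. Let $\vec e$ be the vector with
$(e_+,e_-,e_3)=(0,1,0)$. There is then a unique polynomial
$\Pi(E,\sigma)$ for which
\begin{equation}
\frac{d\vec S}{du}=\vec f(u,\vec S,E)-\Pi(E,\sigma)\,u^{N-1}\vec e
\label{defect}
\end{equation}
has such a solution. The coefficient $c=S^{(N)}_-$ is free. All the
$\vec S^{(j)}$ are polynomials in $E,\sigma,c$ that vanish at
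$\sigma=c=0$. If $\Pi\ne0$, the true solutions contain a term in
$u^N\log u$.

We claim that $\Pi\equiv0$. Consider $G=K(u,\vec S(u))-E$. This is a
formal power series in $E,\sigma,c$ whose coefficients are formal
Laurent series in $u$. Its term linear in $c$ is
$-|\vec a|\,(\vec m\cdot\vec C)\,c$, which is nonzero by
Eq.~(\ref{ym}). So we can choose a formal series $c=c(E,\sigma)$,
without constant term, that makes the $u^0$ coefficient of $G$ vanish.
From Eqs.~(\ref{cons}) and (\ref{defect}),
\begin{equation}
\frac{dG}{du}=\nabla_SK\cdot
\left[\vec f(u,\vec S,E)-\vec f(u,\vec S,E+G)\right]
-\Pi\,u^{N-1}\,\nabla_SK\cdot\vec e .
\end{equation}
The bracket is $G$ times a series that vanishes at $\vec S=0$. Suppose
that the lowest homogeneous part of $\Pi$ in $(E,\sigma)$ is
$\Pi_k\neq0$. By induction on $j<k$, the homogeneous parts $G_j$ have
zero derivative and zero $u^0$ coefficient, so they vanish. At degree
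$k$ we are left with
\begin{equation}
\frac{dG_k}{du}=\frac{|\vec a|}{2}\,\Pi_k\,u^{N-1}m_+
=\frac{|\vec a|}{2}\,\Pi_k\,\frac{y(\vec m)}{u}+O(1).
\end{equation}
The derivative of a Laurent series has no residue, so the claim follows.

Next we compute part of $\Pi$ directly. Replace $2u^2$ in Eq.~(\ref{R})
by $2\zeta u^2$. The system is invariant under the scaling in which
$u,\omega,h,\zeta,\vec S,E$ have weights $-1,1,1,2,3,4$, so $\Pi$ has
weight $N+3$. It vanishes when $\omega=0$ or $\sigma=0$, because
$(0,0,\sigma)$ is then a solution. Thus $\Pi=\omega\sigma\tilde\Pi$,
where $\tilde\Pi$ has weight $N-1$. The part of $\tilde\Pi$ with weight
$N-1$ in $\sigma$ and $E$ alone is its value at $\omega=h=\zeta=0$. No
other terms can cancel this part.

To find it, set $h=\zeta=c=0$ and work to first order in $\omega$. Then
$S_3=\sigma$ and $R=1+4iN\sigma u^3-4Eu^4$. Define $\tau=u+\cdots$ by
$d\tau/\tau=du/(u\sqrt R)$. The equation for $S_-$ becomes
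\begin{equation}
\frac{d}{du}\left(\tau^{-N}S_-\right)
=-\frac{i\omega\sigma\,\tau^{-N}}{\sqrt R}-\Pi\,u^{N-1}\tau^{-N}.
\end{equation}
Taking residues gives $\Pi=-i\omega\sigma u_N$, where
$u=\sum_{j\ge1}u_j\tau^j$ and $u_1=1$. From $\tau\,du/d\tau=u\sqrt R$ we
obtain
\begin{equation}
\left(\tau\frac{d}{d\tau}\right)^2u-u=(10iN\sigma)\,u^4+(-12E)\,u^5 .
\end{equation}
The left side multiplies $u_j$ by $j^2-1$. Hence every $u_j$ is a
polynomial in $10iN\sigma$ and $-12E$ with nonnegative coefficients, and
$u_j\not\equiv0$ implies $u_{j+3}\not\equiv0$ and $u_{j+4}\not\equiv0$.
Every nonnegative integer other than $1$, $2$ and $5$ is a sum of threes
and fours. So $\Pi\not\equiv0$ unless $N=2$, $3$ or $6$. This
contradicts the claim, and it completes the proof that all models with
$\eta_R=\eta_L$ outside Eq.~(\ref{intcases}) are chaotic at small spin.

To finish Theorem 1 we must exclude a third integral when
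$\eta_R\ne\eta_L$. Suppose there is one, and expand it in powers of
$\vec S$. Its lowest term, of degree $k$ say, is conserved by the
unperturbed flow. The average of this term over the unit sphere is an
analytic integral of $H_0=p^2/2+V$. Near the separatrix it is therefore
an analytic function $\phi(H_0)$, which is zero for odd $k$. Subtract
$\phi(H)(\vec S\cdot\vec S)^{k/2}$ from the integral, and repeat if this
removes the lowest term. The process stops, for otherwise the integral
would be dependent on $H$ and $\vec S\cdot\vec S$. We obtain a nonzero
invariant $\Phi(x,p,\vec n)$ of the unperturbed flow with zero spherical
average. After division by a power of $H_0$ it does not vanish
identically on the separatrix. At the saddle it is invariant under
rotations about $\vec a$. On each loop it is therefore a nonconstant
function of $\vec m\vin\cdot\vec n$.

Consider the periodic orbit of energy $E<0$ inside the loop with
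$\rho=1$. Let $T(E)$ be the rotation of the spin over one period, based
at the outer turning point. While $|x|<\delta$, the component
$\vec a\cdot\vec n$ changes by $O(\delta)$, uniformly in $E$. Hence
$T(E)\,\vec m\vin(0)\to-\vec m\vin(0)$ as $E\to0$. The trace of $T(E)$
thus tends to $-1$, and its axis becomes perpendicular to
$\vec m\vin(0)$. If the trace were not constant, $T(E)$ would have
infinite order along a sequence $E\to0$. In the limit $\Phi$ would be
invariant under all rotations about two perpendicular axes, and hence
constant on the sphere. So ${\rm tr}\,T(E)\equiv-1$.

Now continue $T(E)$ to large $E$ through the upper half plane, and
rescale $x$ by $E^{1/4}$ and $t$ by $E^{-1/4}$. The contribution of
$\vec a$ is $O(E^{-1/4})$. In the limit, $T$ is a rotation about the
third axis through the angle $g\oint x\,dt=\pm\pi\mu$. Here we used
$\oint x\,dt=\pm\pi/\sqrt2$, which follows for every $E$ on taking $x^2$
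as the integration variable. Since $2\mu$ is odd, the trace tends to
$1+2\cos\pi\mu=1$. This contradiction proves Theorem 1.

The exceptional situation does occur. For $\vec W=(1,0,1+3x)/\sqrt2$ and
$v=\sqrt{1+x_s}$, the vector
$\vec m=(v(1-x_s)/\sqrt2,\,-\dot v,\,v/\sqrt2)$ solves Eq.~(\ref{lin}),
and $v$ changes sign on the left loop only. We have not proved that such
models have horseshoes.

We turn to general potentials. By Eq.~(\ref{F}), no argument can give
chaos for every $\vec W$ whose direction varies. The exceptions are,
however, always isolated in the strength of the coupling.

\medskip\noindent
\emph{Theorem 2. Let $V$ and $\vec W$ be real analytic and satisfy
Eq.~(\ref{hyp}). Consider the model with spin potential $g\vec W$. If
$\vec W(x)\times\vec a\equiv0$, it is integrable for all $g$. Otherwise
it is chaotic at small spin for every real $g$ outside a set that has no
accumulation point in $\mathbb R$.}
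\medskip

In the first case $\vec a\cdot\vec S$ is conserved. In the second case
we continue the spin problem to complex $g$. Near $t=-\infty$ the loop
is analytic in $z=e^{\lambda t}$, so $\vec W(x_s)=\sum_j\vec W_jz^j$
with $\vec W_0=\vec a$. Let $l\geq1$ be the first index with
$\vec W_l\times\vec a\ne0$. The solution $\vec m\vin=\sum_j\vec m_jz^j$,
with $\vec m_0=\hat a$, is determined by
\begin{equation}
j\lambda\,\vec m_j+g\,\vec a\times\vec m_j
=-g\sum_{k=1}^{j}\vec W_k\times\vec m_{j-k}.
\end{equation}
The operator on the left is invertible unless
$g=\pm ij\lambda/|\vec a|$. For bounded $g$ and large $j$ its inverse is
$O(1/j)$. The series therefore converges in a fixed disc, and its sum is
meromorphic in $g$ with poles only at these points.

We have $\vec m_j=0$ for $0<j<l$. For $j=l$ the right side is
$-g\vec W_l\times\hat a$. The vector $\vec W_l\times\hat a$ is real,
nonzero and perpendicular to $\vec a$, so it has a component along each
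of the two complex eigenvectors of $\vec a\times$. Hence $\vec m_l$ has
a pole at $g_*=il\lambda/|\vec a|$. Transport over a finite time is
invertible and entire in $g$. So the value $\vec M(g)=\vec m\vin(t=0)$
at the turning point also has a pole at $g_*$.

The function $\vec M$ satisfies $\vec M\cdot\vec M=1$ and
$\vec M(\bar g)=\overline{\vec M(g)}$. Because $x_s$ is even,
$\vec m\vout(t=0)=\vec M(-g)$. Thus
\begin{equation}
\rho(g)=\tfrac12\left[1-\vec M(g)\cdot\vec M(-g)\right]
\end{equation}
is analytic on the real axis, and $\rho(0)=0$. Suppose that the real
points with $\rho=0$ or $\rho=1$ accumulate. Then $\rho\equiv0$, so
$\vec M(g)=\vec M(-g)$ for real $g$, and hence for all $g$. On the
imaginary axis this gives $\overline{\vec M(g)}=\vec M(-g)=\vec M(g)$.
There $\vec M$ is a real unit vector, which cannot have a pole at $g_*$.
Consequently $0<\rho<1$ outside a discrete set, and Theorem 2 follows
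from (i). The last step is akin to the known absence of purely imaginary
eigenvalues for odd Zakharov--Shabat potentials \cite{klaus}.

In summary, the first-order splitting in these models is set by a
two-level transition probability. For every analytic spin potential that
is nonzero at the saddle and varies in direction, it produces horseshoes
at all but isolated coupling strengths. For linear potentials in the
Duffing well we have found all the integrable cases. In particular, for
$\vec W=(gx,\omega,0)$ with $g,\omega>0$, which contains the example of
Ref.~\cite{chokao}, the answer is complete. The model is integrable for
$g=2\sqrt2$ and chaotic at small spin for every other $g$, including the
values $4\sqrt2,\,6\sqrt2,\dots$ at which the Melnikov function
vanishes.

Two questions about small spin remain open. One is whether the
exceptional models of Theorem 1 have horseshoes. The other is what
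happens at the isolated couplings of Theorem 2 for nonlinear $\vec W$,
where the poles of the Duffing separatrix are no longer regular singular
points of the spin equation.

\end{document}
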